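\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\HH{\mathcal H}
\newcommand\UU{\mathcal U}
\newcommand\cA{\mathcal A}
\newcommand\KK{\mathcal K}
\newcommand\LL{\mathcal L}
\newcommand\RR{\mathcal R}
\newcommand\TT{\mathcal T}
\newcommand\kd{\operatorname{def}}
\newcommand\B{\text{B-}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}

\begin{document}
\title{Bounded deficiency for arbitrary families of forbidden induced subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The deficiency of a graph counts the vertices missed by a maximum matching. Sun and Hou determined the finite families $\HH$ of connected graphs for which connected $\HH$-free graphs have bounded deficiency. We determine all such families, finite or not. There are six types of unavoidable induced subgraphs, and the largest deficiency possible when they are excluded with parameter $n$ is $2^{\Theta(n^2)}$. The same estimate holds in the theorem of Sun and Hou. We also treat their question about a prescribed bound. For every $d\ge3$, the minimal connected graphs of deficiency $d$ arise from a finite list by subdividing cut edges, and the largest graph in the list has exactly $9d-16$ vertices.
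\end{abstract}

\section{Introduction}
Graphs are finite and simple. We write $H\prec G$ if $H$ is isomorphic to an induced subgraph of $G$. A graph is \emph{$\HH$-free} if it contains no member of $\HH$ in this sense, and $\HH_1\le\HH_2$ means that no member of $\HH_2$ is $\HH_1$-free. A \emph{geodesic} is a shortest path between its ends. A \emph{fork} is a vertex adjacent to at least two leaves. The Ramsey number is denoted by $R(m,n)$.

By Ramsey's theorem, the connected $\HH$-free graphs have bounded order exactly when $\HH\le\{K_n,K_{1,n},P_n\}$ for some $n$. The same question can be asked for other parameters, such as the matching number $\nu$ \cite{cfkp}. We ask it for the \emph{deficiency}
\[
\kd(G)=|V(G)|-2\nu(G).
\]
Following \cite{sh}, write $\HH\in d\text{-}\B\kd$ if every connected $\HH$-free graph has deficiency less than $d$, and $\HH\in\B\kd$ if this holds for some $d$. We allow $\HH$ to be infinite and to have disconnected members. The subject starts with the following result.

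\begin{thm}[\cite{jpr,l,s}]\label{claw}
If $G$ is connected and $K_{1,3}$-free, then $\kd(G)\le1$.
\end{thm}

A \emph{bone} is a path of order at least two with two new leaves added at each end. It is \emph{odd} or \emph{even} according to the order of the path. The following extensions of Theorem~\ref{claw} are the closest to our work.
\begin{description}
\item[(1)] Fujita et al.\ \cite{fklops} proved that a connected $K_{1,n}$-free graph with no induced bone has deficiency at most $n-2$, for $n\ge4$.
\item[(2)] Ota and Sueiro \cite{os} characterized the families that force a perfect matching in large connected graphs of even order.
\item[(3)] Sun and Hou \cite{sh} characterized the finite families of connected graphs in $\B\kd$ (Theorem~\ref{old} below).
\item[(4)] Later, Sun and Hou \cite{sh2} bounded the deficiency for several particular infinite families, in which a star and all bones outside a prescribed set of lengths are forbidden.
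\end{description}

We now define the graphs that we need. Let $T_p$ be a path $x_1\dots x_p$ with two new leaves added at $x_p$. To \emph{attach} $T_p$ at a vertex $v$ is to identify $x_1$ with $v$. Given a path $u_0u_1\dots u_m$, we may add the following \emph{gadgets at position $i$}.
\begin{itemize}
\item A \emph{tooth}: a new vertex with neighborhood $\{u_i\}$.
\item A \emph{square}: a new vertex with neighborhood $\{u_i,u_{i+2}\}$.
\item A \emph{cap}: a new vertex with neighborhood $\{u_i,u_{i+1}\}$.
\item A \emph{diamond}: two nonadjacent caps at position $i$.
\item A \emph{forked cap}: a cap with some $T_p$, $p\ge1$, attached at its new vertex.
\end{itemize}
Let $F_n^1$ be a path with one tooth and $n$ further path vertices on each side of it. Let $F_n^3$, $F_n^4$ and $\check F_n^p$ be a path with, respectively, one square, one diamond and one forked cap using $T_p$, and with $n-1$ further path vertices on each side. Let $F_n^2$ be a triangle with each vertex identified with an end of its own copy of $P_n$. Let $\check K_n^p$ be $K_n$ with $T_p$ attached at every vertex. Put
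\begin{align*}
\LL_n^1&=\{K_{1,n},\,T_n,\,\check K_n^p:1\le p\le n/2-1\},\\
\LL_n^2&=\{K_{1,n},\,F_n^1,\,F_n^2,\,F_n^3,\,F_n^4,\,\check F_n^p,\,\check K_n^p:1\le p\le n-2\}.
\end{align*}

\begin{thm}[Sun and Hou \cite{sh}]\label{old}
A finite family $\HH$ of connected graphs lies in $\B\kd$ if and only if $\HH\le\LL_n^1$ or $\HH\le\LL_n^2$ for some even $n\ge4$.
\end{thm}

An infinite family can distinguish the distances between gadgets, so we have to find many gadgets at once. A \emph{chain} is a path with gadgets at distinct positions, all congruent modulo $4$, such that the path starts at the first vertex used by a gadget and ends at the last. We use these families.
\begin{itemize}
\item $\cA_n^1$: the chains with $n$ teeth.
\item $\cA_n^2$: the chains with $n$ squares.
\item $\cA_n^3$: the chains in which $n$ diamonds alternate with $n-1$ caps.
\item $\cA_n^4$: the chains with $n$ forked caps, whose values of $p$ may differ.
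\item $\KK_n$: the graphs obtained from $K_n$ by attaching $T_{p_i}$ at the $i$th vertex for every $i$, where the $p_i$ are all equal or all at least $n$.
\end{itemize}
Set $\UU_n=\{K_{1,n}\}\cup\KK_n\cup\cA_n^1\cup\cA_n^2\cup\cA_n^3\cup\cA_n^4$. Our main theorem puts no restriction on $\HH$.

\begin{thm}\label{main}
A family $\HH$ of graphs lies in $\B\kd$ if and only if $\HH\le\UU_n$ for some $n\ge4$. Moreover, the largest deficiency of a connected $\UU_n$-free graph is at least $2^{n^2/16-O(n)}$ and at most $2^{48n^2}$.
\end{thm}

None of the six types can be omitted (Proposition~\ref{irr}). The bound in the proof of Theorem~\ref{old} comes from about $n^2$ nested Ramsey numbers. As an application, we find the right order of the exponent.

\begin{cor}\label{quant}
For even $n\ge4$ and $j\in\{1,2\}$, the largest deficiency of a connected $\LL_n^j$-free graph is $2^{\Theta(n^2)}$.
\end{cor}
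\begin{proof}
The lower bound follows from Lemma~\ref{lower}. For the upper bound we check that $\LL_n^j\le\UU_n$. In a chain of $\UU_n$, the $(n/2)$th tooth, square, diamond or forked cap has at least $2n-4\ge n$ path vertices on each side. So the chain contains $T_n$. It also contains $F_n^1$, $F_n^3$, $F_n^4$ or some $\check F_n^p$, and $F_n^2\prec\check F_n^p$ when $p\ge n-1$. A member of $\KK_n$ contains $T_n$ if all $p_i\ge n/2$, and otherwise belongs to $\LL_n^1$. It contains $F_n^2$ if all $p_i\ge n-1$, and otherwise belongs to $\LL_n^2$.
\end{proof}

In the last section of \cite{sh}, Sun and Hou ask for a determination of $d\text{-}\B\kd$ for fixed $d$. Call a connected graph $G$ \emph{$d$-critical} if $\kd(G)\ge d$ and every proper connected induced subgraph of $G$ has deficiency less than $d$. These are the deficiency-critical graphs of \cite{sh2}. A graph is \emph{reduced} if no two of its vertices of degree two are adjacent. Let $\RR_d$ be the family of reduced $d$-critical graphs. An \emph{expansion} of a graph is obtained by subdividing each cut edge not incident with a leaf an even number of times, possibly zero.

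\begin{thm}\label{fixed}
Let $d\ge3$. The family $\RR_d$ is finite, and the maximum order of its members is exactly $9d-16$. The $d$-critical graphs are precisely the expansions of the members of $\RR_d$. Consequently, $\HH\in d\text{-}\B\kd$ if and only if none of these expansions is $\HH$-free.
\end{thm}

Section~2 contains the constructions and some basic lemmas. Theorems~\ref{main} and~\ref{fixed} are proved in Sections~3 and~4. In Section~5 we write out the case $d=3$ and show that recognizing critical graphs is coNP-complete when $d$ is not fixed.

\section{Preliminaries}
We use three standard facts without comment. First, $\kd(G)\equiv|V(G)|\pmod2$. Second, deficiency is subadditive over vertex partitions. Third, if $G-X$ has $k$ components of odd order, then $\kd(G)\ge k-|X|$.

\begin{lem}\label{large}
Every member of $\UU_n$ has deficiency at least $n-1$.
\end{lem}
\begin{proof}
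This is clear for $K_{1,n}$. Members of $\KK_n$ and $\cA_n^4$ have $n$ forks, and a matching misses a leaf at every fork. In the other cases let $X$ consist of the path vertices adjacent to the new vertices of the teeth, squares or diamonds. Deleting $X$ leaves $|X|$ isolated vertices at these gadgets, and $n-1$ components between them. Each of the latter has order of the form $4j-1$ (teeth), $4j-3$ (squares) or $(4j-2)+1$ (diamonds, counting the cap), and so is odd.
\end{proof}

\begin{lem}\label{lower}
There are connected $\{K_n,K_{1,n},P_n\}$-free graphs of deficiency at least $2^{n^2/16-O(n)}$. They are $\UU_n$-free, and for even $n$ also $\LL_n^1$-free and $\LL_n^2$-free.
\end{lem}
\begin{proof}
Let $n\ge8$, $m=\lfloor n/2\rfloor$, $h=\lfloor n/4\rfloor-1$ and $r=\lfloor2^{(m-1)/2}\rfloor$. We use the counting argument of Erd\H os \cite{e}. In a uniformly random graph on $r$ vertices, the expected number of $m$-sets inducing a complete graph, an empty graph or a path is at most
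\[
r^m2^{-\binom m2}\left(\frac2{m!}+\frac12\right)<1.
\]
Fix a graph $J$ of order $r$ with no such set. In the complete $r$-ary tree of depth $h$, place a copy of $J$ on the children of every internal vertex. Then give each vertex of depth $h$ two leaves as children. The resulting graph has $r^h$ forks, so its deficiency is at least $r^h$.

Its cliques have at most $m$ vertices, and its induced stars have at most $2m-2$ leaves. In an induced path, the vertices of least depth form a subpath of siblings, of order at most $m-1$. Every other vertex of the path has its parent on the path, and hence has no adjacent sibling on it. So these vertices form at most two descending paths, and the total order is at most $m-1+2(h+1)<n$.

Finally, every member of $\UU_n$, $\LL_n^1$ and $\LL_n^2$ contains $K_n$, $K_{1,n}$ or $P_n$.
\end{proof}

Part (b) of the next lemma adapts the last-level argument of \cite{sh,sh2}, where a fork with two of its leaves is called a snail horn. We take the levels from a subgraph rather than from a vertex.

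\begin{lem}\label{crit}
Let $G$ be $d$-critical, where $d\ge2$.
\begin{itemize}
\item[(a)] We have $\kd(G)=d$. If $1\le|X|\le2$ and $G-X$ is connected, then some maximum matching misses all of $X$. In particular, $G-\{u,v\}$ is disconnected for every edge $uv$.
\item[(b)] If a nonempty connected subgraph $H$ contains all forks of $G$, then $V(G)-V(H)$ is stable.
\item[(c)] $G$ has at least one and at most $d-1$ forks.
\end{itemize}
\end{lem}
\begin{proof}
(a) Note that $|V(G)|\ge4$. Deleting a non-cut vertex lowers the deficiency by at most one, so $\kd(G)=d$. By criticality and parity, $\kd(G-X)\le d-|X|$. Thus a maximum matching of $G-X$ is maximum in $G$. It cannot miss both ends of an edge.

(b) Let $L$ be the set of vertices at the largest distance $k$ from $H$, and assume $k\ge1$. Deleting a subset of $L$ keeps $G$ connected, so $L$ is stable by (a). Suppose $k\ge2$. Take $z\in L$ and a neighbor $u$ of $z$ at distance $k-1$ from $H$. The graph $G-L-u$ is connected, while $G-\{u,z\}$ is not. Hence some $x\in L-\{z\}$ is a leaf adjacent to $u$. Repeating this with $x$ in place of $z$ gives a second leaf. So $u$ is a fork outside $H$, a contradiction.

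(c) If there were no fork, (b) applied to a single vertex would make $G$ a star, whose center is a fork. By (a), some maximum matching misses two leaves at a given fork. It also misses a leaf at every other fork.
\end{proof}

Let $P=u_0\dots u_m$ be a geodesic, and let $v\notin V(P)$ have a neighbor on $P$. The \emph{position} of $v$ is the least $i$ such that $v$ is adjacent to $u_i$. The neighborhood of $v$ on $P$ is then one of
\begin{equation}\label{types}
\{u_i\},\qquad\{u_i,u_{i+2}\},\qquad\{u_i,u_{i+1}\},\qquad\{u_i,u_{i+1},u_{i+2}\}.
\end{equation}
Two such vertices whose positions differ by at least $4$ are nonadjacent, since otherwise $P$ could be shortened.

\begin{lem}\label{geo}
Let $P$ be a geodesic in a $\UU_n$-free graph $G$. Let $Z$ be a stable set outside $P$ in which every vertex has a neighbor on $P$. Then $\kd(G[V(P)\cup Z])\le16n^2$.
\end{lem}
\begin{proof}
Let $Z_i$ be the set of vertices of $Z$ with position $i$, so $|Z_i|<n$. Call $i$ \emph{good} if $Z_i$ is empty or is a single vertex adjacent to $u_{i+1}$, and \emph{bad} otherwise. All vertices at good positions can be inserted into $P$ to form one path.

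Each bad $i$ gives a tooth, a square or a diamond at position $i$. Indeed, a vertex of $Z_i$ not adjacent to $u_{i+1}$ is a tooth or a square. If there is no such vertex, take distinct $z,z'\in Z_i$. They form a diamond unless one of them, say $z$, is adjacent to $u_{i+2}$. In that case replace $u_{i+1}$ by $z$ on the path; then $z'$ becomes a tooth or a square.

These operations do not interfere at distinct positions congruent modulo $4$. So each residue class gives at most $n-1$ teeth and at most $n-1$ squares. It gives at most $2n-2$ diamonds, because a diamond contains a cap. Hence there are at most $16(n-1)$ bad positions, and the deficiency is at most $1+16(n-1)^2$.
\end{proof}

\section{Proof of Theorem~\ref{main}}
\begin{proof}[\bf The ``only if'' part]
Suppose $\HH\in d\text{-}\B\kd$, and take $n\ge\max\{4,d+1\}$. The members of $\UU_n$ are connected, and by Lemma~\ref{large} they have deficiency at least $d$. So none of them is $\HH$-free.
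\end{proof}

\begin{proof}[\bf The ``if'' part and the bounds]
The lower bound is Lemma~\ref{lower}. It remains to show that a connected $\UU_n$-free graph $G$ of deficiency $d\ge2$ satisfies $d\le2^{48n^2}$. Passing to an induced subgraph, we may assume that $G$ is $d$-critical.

Let $\Phi$ be the set of forks of $G$, and let $H$ be a minimal connected induced subgraph containing $\Phi$. No leaf of $G$ lies in $H$. Minimal connected subgraphs through prescribed vertices also underlie the ``connectifier'' theorems (see \cite{aachs,achs}), and the next two claims are in that spirit.

\begin{claim}\label{attach}
Let $U\subseteq W\subseteq V(H)$ with $|W|\ge2$, and suppose that $H[W-\{v\}]$ is connected for every $v\in U$. Then $G$ has an induced subgraph obtained from $H[W]$ by attaching some $T_{p(v)}$ at every $v\in U$.
\end{claim}
\begin{proof}
For $v\in U$, let $C_v$ be the component of $H-v$ containing $W-\{v\}$, and let $H_v=H-V(C_v)$. Then $H_v$ is connected, and it meets $\Phi$ by the minimality of $H$. Every component of $H_v-v$ is a component of $H-W$ whose only neighbor in $W$ is $v$. Thus the graphs $H_v-v$ are pairwise disjoint, with no edges between them. In each $H_v$ take a shortest path from $v$ to $\Phi$, and add two leaves of $G$ at its last vertex.
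\end{proof}

\begin{claim}\label{branch}
We have $\Delta(H)\le8^n$. For every geodesic $P$ of $H$, the vertices of $H-V(P)$ with a neighbor on $P$ have at most $16(n-1)$ different positions.
\end{claim}
\begin{proof}
For $x\in V(H)$ of positive degree in $H$, apply Claim~\ref{attach} with $U=N_H(x)$ and $W=U\cup\{x\}$. Color $v\in U$ by $\min\{p(v),n\}$. A stable $n$-set in $U$ gives $K_{1,n}$, and a monochromatic $n$-clique gives a member of $\KK_n$. Hence $|U|\le nR(n,n)\le n4^n\le8^n$.

Suppose that more than $16(n-1)$ positions occur on $P$. Then there is a set $U$ of $n$ vertices of the same type in \eqref{types}, whose positions are distinct and congruent modulo $4$. This set is stable. The first two types give members of $\cA_n^1$ and $\cA_n^2$. For the other two, apply Claim~\ref{attach} with $W=V(P)\cup U$. The third type gives a member of $\cA_n^4$. For the fourth, put each $v\in U$ on the path in place of its middle neighbor, and keep one neighbor of $v$ in $T_{p(v)}$ as a tooth. This gives a member of $\cA_n^1$. Each case is a contradiction.
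\end{proof}

\begin{claim}\label{forks}
$|\Phi|\le4n\cdot2^{48n(n-1)}$.
\end{claim}
\begin{proof}
Take a breadth-first spanning tree of $H$, and a maximal path $P=u_0\dots u_m$ descending from its root. A child of $u_i$ outside $P$ has position $i$. By Claim~\ref{branch}, at most $16(n-1)$ vertices of $P$ have more than one child. So there are at most $(8^n)^{16(n-1)}$ such paths. Each contains fewer than $4n$ forks, since otherwise their leaves give a member of $\cA_n^1$.
\end{proof}

Now take a breadth-first spanning tree of $G$ rooted at a fork, and let $T$ be the union of its paths from the root to the forks. We can partition $V(T)$ into at most $|\Phi|$ descending paths, each a geodesic of $G$. By Lemma~\ref{crit}(b), the set $V(G)-V(T)$ is stable. Assign each of its vertices to one of these paths on which it has a neighbor. Lemma~\ref{geo} and Claim~\ref{forks} give
\[
d\le16n^2|\Phi|\le64n^3\,2^{48n(n-1)}\le2^{48n^2}.\qedhere
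\]
\end{proof}

\section{Proof of Theorem~\ref{fixed}}
Throughout this section $d\ge3$. Every connected graph of deficiency at least $d$ has a $d$-critical induced subgraph, so the last assertion of the theorem follows from the others. We first treat expansions and the extremal example.

\begin{lem}\label{expand}
The $d$-critical graphs are the expansions of the members of $\RR_d$.
\end{lem}
\begin{proof}
Let $uv$ be a cut edge of a connected graph $G_0$, with neither end a leaf. Let $G$ arise by replacing $uv$ with a path $uxyv$. Such a replacement raises the matching number by one, and so preserves deficiency. We claim that $G$ is $d$-critical if and only if $G_0$ is.

A proper connected induced subgraph of $G_0$ gives one of $G$ with the same deficiency, by subdividing $uv$ if it is present. Conversely, let $J$ be a proper connected induced subgraph of $G$ with $\kd(J)\ge d$. If $J$ contains $u$ and $v$, undo the subdivision. Otherwise we may assume that $J$ avoids the side of $v$. If $y\in V(J)$, delete $x$ and $y$, which does not lower the deficiency. If $J$ contains $x$ but not $y$, rename $x$ as $v$. In all cases we get a connected induced subgraph of $G_0$ of deficiency at least $d$. It is proper, since $v$ is not a leaf. This proves the claim, and shows that expansions of $d$-critical graphs are $d$-critical.

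Now let $x,y$ be adjacent vertices of degree two in a $d$-critical graph $G$, with other neighbors $u,v$ respectively. By Lemma~\ref{crit}(a), $u$ and $v$ lie in different components of $G-\{x,y\}$, and neither is a leaf. So $G$ arises as above from a smaller $d$-critical graph, and induction finishes the proof.
\end{proof}

\begin{lem}\label{sharp}
Some member of $\RR_d$ has order $9d-16$.
\end{lem}
\begin{proof}
Let $m=d-2$. Join two nonadjacent vertices $z,z'$ to every vertex of a clique $\{v_1,\dots,v_m\}$. For each $i$ add a path $v_ia_ib_ic_ie_if_i$, a vertex $w_i$ adjacent to $b_i$ and $c_i$, and two leaves $\ell_i,\ell_i'$ at $f_i$. The resulting graph $G$ is reduced and has order $9m+2=9d-16$. Deleting all $v_i$ and $f_i$ leaves $3m+2$ odd components, so $\kd(G)\ge d$.

Let $J$ be a connected induced subgraph with $\kd(J)\ge d$. Consider the $m+1$ pairs $\{z,z'\}$ and $\{\ell_i,\ell_i'\}$. Deleting one vertex from each pair contained in $J$ leaves a connected $K_{1,3}$-free graph. By Theorem~\ref{claw}, $J$ must contain all $m+1$ pairs. Hence $J=G-\{w_i:i\in I\}$ for some set $I$. If $I\ne\emptyset$, the vertices of $J$ other than the $\ell_i'$ are partitioned by the following paths:
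\[
v_ia_ib_iw_ic_ie_if_i\ell_i\quad(i\notin I),\qquad a_ib_ic_ie_if_i\ell_i\quad(i\in I),
\]
and one path from $z$ to $z'$ through $\{v_i:i\in I\}$. Then $\kd(J)\le m+1<d$. So $J=G$.
\end{proof}

From now on fix $G\in\RR_d$. We must show that $|V(G)|\le9d-16$.

Let $D$ be the set of vertices missed by some maximum matching, let $A$ be the set of vertices outside $D$ with a neighbor in $D$, and let $C=V(G)-(A\cup D)$. The Gallai--Edmonds theorem \cite[Section~3.2]{lp} states the following. The components of $G[C]$ have even order. The graph $G[D]$ has $|A|+d$ components, all of odd order. Every maximum matching matches $A$ into distinct components of $G[D]$, misses one vertex in each remaining component of $G[D]$, and misses no other vertex.

\begin{lem}\label{parts}
There are a set $S$ containing all forks and a partition of $V(G)-S$ into connected sets, called \emph{parts}, with the following properties. A part is called odd or even according to its order.
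\begin{itemize}
\item[(P1)] There are $|S|+d$ odd parts.
\item[(P2)] Every vertex of $S$ is adjacent to at least three odd parts.
\item[(P3)] All neighbors of an even part lie in $S$.
\item[(P4)] A maximum matching misses at most one vertex in each odd part, and none in an even part.
\item[(P5)] If $s\in S$ and $Q$ is a component of $G-s$, then at least two odd parts lie outside $Q$.
\end{itemize}
\end{lem}
\begin{proof}
Start with $S=A$, and with the components of $G[D]$ as parts. We maintain the following invariant: each part consists of some number $j$ of components of $G[D]$, together with $j-1$ vertices of $A$ whose neighbors in $D$ all lie in that part. Such a part is odd, and a maximum matching misses at most one of its vertices.

The neighbors in $D$ of a vertex $s\in S$ cannot all lie in one part. Otherwise every maximum matching would match $j$ vertices of $A$ into its $j$ components and so cover them, contrary to the definition of $D$. If these neighbors meet exactly two parts, merge the two parts with $s$ and remove $s$ from $S$. Repeat this as long as possible. Finally, add each component of $G[C]$ that is adjacent to a part to one such part, and make the other components of $G[C]$ even parts. Then (P1)--(P4) hold.

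By Lemma~\ref{crit}(a), two leaves at a fork are missed by a common maximum matching. So they lie in $D$ and in different parts. The fork is covered by every maximum matching, so it lies in $A$, and by the invariant it was never removed from $S$.

For (P5), let $k$ be the number of odd parts in $Q$. By the invariant, $k-|S\cap V(Q)|$ equals the number of components of $G[D]$ in $Q$ minus $|A\cap V(Q)|$. It is therefore at most $\kd(Q)\le d-1$. Hence $k\le(|S|-1)+(d-1)$, and (P1) gives (P5).
\end{proof}

\begin{lem}\label{size}
Let $K$ be a part. Suppose that $G-K$ has $q$ components, of which $q'$ contain at least two vertices with a neighbor in $K$. If $q=1$, then $|K|=1$. If $q\ge2$, then $|K|\le5q-4+q'$, and $|K|\le5q-9+q'$ when $K$ is even.
\end{lem}
\begin{proof}
Form a simple graph $G'$ by contracting each component of $G-K$ to a vertex, called a \emph{terminal}. Since $K$ is connected, no terminal is a cut vertex of $G'$. Let $N$ be the set of non-cut vertices of $G'$ in $K$. By (P4) and Lemma~\ref{crit}(a), $N=\emptyset$ if $K$ is even, and in all cases
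\begin{equation}\label{pair}
G'-\{x,y\}\text{ is disconnected for all distinct }x,y\in K.
\end{equation}
If $q=1$ and $|K|\ge2$, grow a connected set from the terminal, one vertex at a time, until two vertices remain. This contradicts \eqref{pair}. So assume $q\ge2$.

Suppose $N\ne\emptyset$. By \eqref{pair}, $N$ lies in a single block $B$ of $G'$. We show that
\begin{equation}\label{half}
|V(B)-N|\ge|N|.
\end{equation}
This is clear if $|N|=1$. Otherwise $B$ is $2$-connected, and any two vertices of $N$ form a cut of $B$. In a $2$-connected graph, an edge whose ends form a cut is a chord of a cycle, and deleting it preserves $2$-connectivity. So $B$ has a $2$-connected spanning subgraph $B'$ in which $N$ is stable. Fix $x\in N$ and a spanning tree of $B'-x$ rooted outside $N$. Every vertex of $N-\{x\}$ is a cut vertex of $B'-x$, so it has a child, which lies outside $N$. These children and the root prove \eqref{half}.

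Let $\TT$ be the incidence tree between all vertices of $G'$ and the blocks of $G'$. Its leaves are the terminals and the vertices of $N$. We define a subtree $\TT'$ and, if $N\ne\emptyset$, a special node $b$.
\begin{itemize}
\item If $N=\emptyset$, let $\TT'=\TT$.
\item If $N\ne\emptyset$ and $|V(B)-N|\ge2$, let $\TT'=\TT-N$ and $b=B$.
\item Otherwise $B$ is an edge $az$ with $N=\{z\}$, by \eqref{half}. Here $a$ is a cut vertex, so $a\in K$, and by \eqref{pair} it lies in at least two other blocks. Obtain $\TT'$ by deleting the nodes $z$ and $B$, and let $b=a$.
\end{itemize}
The leaves of $\TT'$ are exactly the $q$ terminals. If $b$ exists, its degree $t$ in $\TT'$ satisfies $t\ge\max\{2,|N|\}$.

Mark all nodes of degree at least three in $\TT'$, and mark $b$ if it exists. Let $\beta$ be the number of marked nodes. Their degrees in $\TT'$ sum to $q-2+2\beta$, and they cut $\TT'$ into $q+\beta-1$ paths, which we call segments. At most $q-2+2\beta$ vertices of $K-N$ are marked or lie in a marked block. Call the other vertices of $K-N$ \emph{light}.

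A light vertex lies in exactly two blocks of $G'$, both single edges. The light vertices on one segment form a path in $G$. Each has degree two in $G$, unless it is adjacent to a terminal that ends the segment and is counted by $q'$. Since $G$ is reduced, there are at most $(q+\beta-1)+q'$ light vertices. Therefore
\[
|K|\le2q-3+3\beta+|N|+q'.
\]
If $N=\emptyset$, then $\beta\le q-2$, and so $|K|\le5q-9+q'$. Otherwise the degree sum gives $t+3(\beta-1)\le q-2+2\beta$, that is, $\beta\le q+1-t$. Then
\[
|K|\le5q-3t+|N|+q'\le5q-2t+q'\le5q-4+q'.\qedhere
\]
\end{proof}

\begin{proof}[\bf The upper bound]
Contract every part to a single node, and call the resulting graph $G^*$. Its nodes are the vertices of $S$, the odd parts and the even parts. Give them the weights
\[
\psi(x)=\begin{cases}
-10&\text{if }x\in S,\\
9-|K|&\text{if $x$ is an odd part $K$},\\
-|K|&\text{if $x$ is an even part $K$},
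\end{cases}
\]
and extend $\psi$ additively. All weights are even integers. By (P1), $\psi(G^*)=9d-|V(G)|$. So we must prove $\psi(G^*)\ge16$.

Fix a fork $r\in S$. A \emph{branch at} a node $x$ is a component of $G^*-x$ not containing $r$. Let $W_x$ consist of $x$ and all branches at $x$. For a branch $Q$ at $x$, the edges from $x$ to $Q$ lie in one block of $G^*$. Let $B(Q)$ be the set of nodes of that block other than $x$. Then $Q$ is the disjoint union of the sets $W_y$ with $y\in B(Q)$, and every neighbor of such a $y$ outside $W_y$ lies in $B(Q)\cup\{x\}$.

\begin{claim}\label{weight}
The following hold for every node $x\ne r$.
\begin{itemize}
\item[(a)] If $x\in S$ is adjacent to $c(x)$ odd parts outside $W_x$, then $\psi(W_x)\ge\max\{0,14-8c(x)\}$.
\item[(b)] If $x$ is an odd part, then $\psi(W_x)\ge8$. If moreover there is a branch at $x$, and the only neighbor of $x$ outside $W_x$ is a vertex of $S$, then $\psi(W_x)\ge10$.
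\item[(c)] If $x$ is an even part, then $\psi(W_x)\ge10$.
\end{itemize}
\end{claim}
\begin{proof}
We use induction on $|W_x|$. We first derive four estimates, valid for any node $x$ (including $r$) once the claim holds in all branches at $x$. Let $Q$ be a branch at $x$, and let $c$ be the number of odd parts in $B(Q)$.
\begin{itemize}
\item[(i)] If $x\in S$, then $\psi(Q)\ge8c$. Also $\psi(Q)\ge10$ unless $Q$ is a single odd part.
\item[(ii)] If $x\in S$, any collection of branches at $x$ that together contain at least two odd parts has total weight at least $10$.
\item[(iii)] If $x$ is an even part, then $\psi(Q)\ge14$.
\item[(iv)] If $x$ is an odd part, then $\psi(Q)\ge6$. Also $\psi(Q)\ge8$ unless $B(Q)$ is a single vertex of $S$.
\end{itemize}
All terms of $\psi(Q)=\sum_{y\in B(Q)}\psi(W_y)$ are nonnegative, and the odd parts contribute at least $8c$. If $x$ is not an odd part and $B(Q)$ contains some $y\in S$, then $c(y)\le c$, so $\psi(Q)\ge8c+(14-8c)=14$. With (P3) this proves (iii). For (i) we may now assume that $B(Q)$ avoids $S$. If it contains an even part or two odd parts, then $\psi(Q)\ge10$. If it is a single odd part, use the second statement of (b). Statement (ii) follows from (i). For (iv), a part in $B(Q)$ contributes at least $8$. If there is none, every $y\in B(Q)$ has $c(y)\le1$ and contributes at least $6$.

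(a) By (P2), $x$ is adjacent to at least $3-c(x)$ odd parts in its branches. So (i) gives $\psi(W_x)\ge-10+8(3-c(x))=14-8c(x)$. By (P5), applied to the component containing $r$, the branches at $x$ contain at least two odd parts. So (ii) gives $\psi(W_x)\ge0$.

Now let $x$ be a part $K$ with $h$ branches. Lemma~\ref{size} applies with $q=h+1$.

(b) If $h=0$, then $|K|=1$ and $\psi(W_x)=8$. Let $h\ge1$, and let $h'$ be the number of branches counted by $q'$. For these branches $B(Q)$ is not a single vertex of $S$. By (iv),
\[
\psi(W_x)\ge9-(5h+1+q')+6h+2h'=8+h+2h'-q'.
\]
This is at least $8$, since $q'\le h'+1$. Under the additional hypothesis we have $q'=h'$, so $\psi(W_x)\ge9$, and hence $\psi(W_x)\ge10$ by parity.

(c) Here $h\ge1$ and $|K|\le6q-9=6h-3$. By (iii), $\psi(W_x)\ge14h-(6h-3)\ge10$.
\end{proof}

Two leaves at $r$ form two branches, each a single odd part of weight $8$. By (P1) there are at least four odd parts, so by (ii) the other branches at $r$ have total weight at least $10$. Hence $\psi(G^*)\ge-10+16+10=16$. Together with Lemmas~\ref{expand} and~\ref{sharp}, this proves Theorem~\ref{fixed}.
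\end{proof}

\section{Remarks and Discussions}
We first check that the list in Theorem~\ref{main} has no redundant type.

\begin{prop}\label{irr}
For $n\ge4$, removing any one of the six types from $\UU_n$ leaves a family that is not in $\B\kd$.
\end{prop}
\begin{proof}
By Lemma~\ref{large}, it suffices to show that a graph of one type, with any parameter, contains no member of $\UU_n$ of another type. Among the six types, an induced $K_{1,4}$ occurs only in stars, $K_4$ only in type $\KK$, an induced $C_4$ only in type $\cA^2$, and an induced $K_4-e$ only in type $\cA^3$. Only type $\cA^4$ has two disjoint triangles with no edge between them and with all six degrees at least three. Only type $\cA^1$ has an induced $K_{1,3}$ whose three leaves have pairwise different neighborhoods in the graph. Each of these features is inherited by any graph that contains the given one as an induced subgraph.
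\end{proof}

For $d=3$ the answer can be written out in full.

\begin{prop}\label{three}
Let $\mathcal E$ consist of $K_{1,4}$, the odd bones, and the graphs obtained from an even bone by adding one vertex joined to two or three consecutive vertices of its path. Then $\HH\in3\text{-}\B\kd$ if and only if $\HH\le\mathcal E$.
\end{prop}
\begin{proof}
A graph of odd order with two forks has deficiency at least three. So does $K_{1,4}$, and hence so does every member of $\mathcal E$. It remains to show that a $3$-critical graph $G$ lies in $\mathcal E$.

By Lemma~\ref{crit}, $G$ has one or two forks, and in the first case it is the star $K_{1,4}$. Otherwise let $u_1\dots u_m$ be a geodesic between the forks. With four leaves it induces a bone, which equals $G$ if $m$ is odd. If $m$ is even, the bone has deficiency two, so $G$ consists of the bone and one more vertex $z$. Suppose that the neighborhood of $z$ is $\{u_i\}$ or $\{u_i,u_{i+2}\}$. Reversing the path if necessary, we may take $i$ odd. Then $u_1,\dots,u_{i+1},z$ and two leaves of the bone at $u_1$ induce $K_{1,4}$ or an odd bone, properly contained in $G$. This contradicts criticality, and \eqref{types} leaves only the stated cases.
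\end{proof}

For $d\ge4$, Theorem~\ref{fixed} reduces the listing of $\RR_d$ to a finite search, which we have not carried out. There is an obstacle to a simple description valid for all $d$ at once: unless $\mathrm{NP}=\mathrm{coNP}$, criticality has no certificate that can be checked in polynomial time.

\begin{prop}\label{hard}
Deciding whether a connected graph $G$ is $\kd(G)$-critical is coNP-complete.
\end{prop}
\begin{proof}
Deficiency can be computed in polynomial time, so the problem is in coNP. We reduce from the NP-complete problem \cite{k} of deciding whether a graph $J$ has a vertex cover of size $k$. Let $X=V(J)$ and $N=|X|$. Adding isolated vertices, we may assume that $N-k$ is positive and even. Put $m=(N+k)/2$.

Take a complete bipartite graph with sides $X$ and $Y$, where $|Y|=m$. Add pairwise nonadjacent \emph{hubs}: one adjacent to all of $X\cup Y$, one adjacent to $y$ for each $y\in Y$, and one adjacent to both ends of $e$ for each $e\in E(J)$. Add $2N+3$ leaves at each of the $p$ hubs. The resulting graph $G$ has deficiency $p(2N+2)+N-m$.

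Let $G'$ be a connected induced subgraph with $\kd(G')\ge\kd(G)$. It contains every hub with at least one of its leaves, since otherwise $\kd(G')\le(p-1)(2N+2)+1+2N$. By connectivity, $G'$ contains $Y$, and $X'=X\cap V(G')$ is a vertex cover of $J$. Conversely, every vertex cover gives a connected subgraph in this way. If $G'$ omits $\ell$ of the added leaves, then matching each hub to a leaf shows that
\[
\kd(G')=p(2N+2)-\ell+\bigl||X'|-m\bigr|.
\]
Since $m-k=N-m$, a proper subgraph $G'$ of this kind with $\kd(G')\ge\kd(G)$ exists exactly when $J$ has a vertex cover of size at most $k$.
\end{proof}

Let $\HH$ be a finite family of connected graphs of order at most $h$. Theorem~\ref{fixed} makes it decidable whether $\HH\in d\text{-}\B\kd$. Indeed, a copy of a member of $\HH$ cannot contain both ends of a cut edge subdivided at least $h$ times, so it survives further subdivision of that edge. It is therefore enough to test the expansions in which each edge is subdivided at most $h+1$ times. A finiteness theorem of the same shape as Theorem~\ref{fixed}, for edge-minimal graphs with at least $k$ perfect matchings, was proved by Fijav\v z and Kriesell \cite{fk}.

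We have not optimized the constants $1/16$ and $48$ in Theorem~\ref{main}, and we leave the best constant in the exponent open.

\begin{thebibliography}{99}
\bibitem{aachs} T. Abrishami, B. Alecu, M. Chudnovsky, S. Hajebi and S. Spirkl, Induced subgraphs and tree decompositions X. Towards logarithmic treewidth for even-hole-free graphs, arXiv:2307.13684.
\bibitem{achs} B. Alecu, M. Chudnovsky, S. Hajebi and S. Spirkl, Induced subgraphs and tree decompositions IX. Grid theorem for perforated graphs, arXiv:2305.15615.
\bibitem{cfkp} I. Choi, M. Furuya, R. Kim and B. Park, A Ramsey-type theorem for the matching number regarding connected graphs, arXiv:1808.04540.
\bibitem{e} P. Erd\H os, Some remarks on the theory of graphs, Bull. Amer. Math. Soc. 53 (1947), 292--294.
\bibitem{fk} G. Fijav\v z and M. Kriesell, On minimal graphs containing $k$ perfect matchings, arXiv:1608.01445.
\bibitem{fklops} S. Fujita, K. Kawarabayashi, C. L. Lucchesi, K. Ota, M. D. Plummer and A. Saito, A pair of forbidden subgraphs and perfect matchings, J. Combin. Theory Ser. B 96 (2006), 315--324.
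\bibitem{jpr} M. J\"unger, G. Reinelt and W. R. Pulleyblank, On partitioning the edges of graphs into connected subgraphs, J. Graph Theory 9 (1985), 539--549.
\bibitem{k} R. M. Karp, Reducibility among combinatorial problems, in: Complexity of Computer Computations, Plenum, 1972, 85--103.
\bibitem{l} M. Las Vergnas, A note on matchings in graphs, Cahiers Centre \'Etudes Rech. Op\'er. 17 (1975), 257--260.
\bibitem{lp} L. Lov\'asz and M. D. Plummer, Matching Theory, North-Holland, 1986.
\bibitem{os} K. Ota and G. Sueiro, Forbidden induced subgraphs for perfect matchings, Graphs Combin. 29 (2013), 289--299.
\bibitem{s} D. P. Sumner, Graphs with 1-factors, Proc. Amer. Math. Soc. 42 (1974), 8--12.
\bibitem{sh} J. Sun and X. Hou, A Ramsey-type theorem on deficiency, arXiv:2406.01890.
\bibitem{sh2} J. Sun and X. Hou, Induced subgraphs of graphs with large deficiency, arXiv:2505.15149.
\end{thebibliography}
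\end{document}
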